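\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\title{\textsc{Optimal bounds for chains of faces\\ of lattice simplices, and an extension\\ to lattice polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\card}[1]{\left|#1\right|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

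\begin{abstract}
Averkov showed that a $d$-dimensional lattice simplex with one interior lattice point has a chain of faces $G_1\subseteq\dots\subseteq G_d$ in which the volume and the number of lattice points of the $i$-dimensional face $G_i$ are at most about $(d+1)^{2^i-1}$. We determine the optimal bounds for all $i$ and $d$, both for the volume and for the number of lattice points in every integer dilate of $G_i$. We then pass from simplices to arbitrary lattice polytopes, and from one interior lattice point to at most $k$. In this generality we obtain bounds that are optimal up to a factor depending on neither $d$ nor $k$.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} Primary 52B20; Secondary 11H06, 11P21

\smallskip
\noindent\emph{Keywords:} barycentric coordinates; lattice-point enumerator; lattice polytope; majorization; successive minima; Sylvester sequence

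\section{Introduction}

Our general references are \cite{GL87} for the geometry of numbers and \cite{MOA11} for majorization. Let $d\in\N=\{1,2,\dots\}$, and let $\bL$ be a lattice of rank $d$ in a $d$-dimensional real vector space $\bV$. In examples, $\bL=\Z^d$. A \emph{lattice polytope} is a polytope with vertices in $\bL$. For an $i$-dimensional lattice polytope $G$, we write $\vol_\bL(G)$ for its $i$-dimensional volume, scaled so that the lattice $\bL\cap\lin(G-G)$ has determinant one. A \emph{flag} of a $d$-dimensional polytope $P$ is a chain of faces $G_1\subseteq\dots\subseteq G_d=P$ with $\dim G_i=i$.

Let $\cP^d_k$ be the family of $d$-dimensional lattice polytopes with at least one and at most $k$ interior lattice points, and let $\cT^d$ consist of the simplices in $\cP^d_1$. Averkov \cite[Theorem~1.2]{Ave12} proved that every $T\in\cT^d$ has a flag with
\begin{equation}\label{eq:old}
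\vol_\bL(G_i)\le \frac{(d+1)^{2^i-1}}{i!},\qquad \card{G_i\cap\bL}\le i+(d+1)^{2^i-1}.
\end{equation}
We replace both bounds by the best possible ones and extend the theorem to $\cP^d_k$.

The answer involves the \emph{Sylvester sequence} $s_1=2$, $s_{j+1}=s_1\cdots s_j+1$. We put $q_j:=s_j-1$, so that $(q_j)=(1,2,6,42,1806,\dots)$. For $l\in\{1,\dots,d\}$ let
\[
M_l:=(d+2-l)\,q_l,\qquad
\gamma^l:=\Bigl(\frac1{s_1},\dots,\frac1{s_{l-1}},\frac1{M_l},\dots,\frac1{M_l}\Bigr)\in\R^{d+1}.
\]
For $m\in\N$ and $w_1,\dots,w_i>0$ let
\[
N_m(w_1,\dots,w_i):=\card{\{z\in\Z^i_{\ge0}: w_1z_1+\dots+w_iz_i\le m\}}.
\]
Our upper bounds rest on the following inequality.

\begin{theorem}\label{thm:tool}
Let $1\le a\le c\le d$, and let $\beta_1\ge\dots\ge\beta_{d+1}>0$ satisfy the \emph{tail inequalities}
\begin{equation}\label{eq:tail}
\beta_r+\dots+\beta_{d+1}\ge\frac1{q_r}
\end{equation}
for $r=1,\dots,c$. Then, for every $m\in\N$,
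\[
N_m(\beta_a,\dots,\beta_c)\le\max_{a\le l\le c}N_m(\gamma^l_a,\dots,\gamma^l_c).
\]
\end{theorem}

For $i\in\{1,\dots,d\}$ and $m,k\in\N$ we define
\[
E_m(i,d):=\max_{1\le l\le i}N_m(\gamma^l_1,\dots,\gamma^l_i),\qquad
V_k(i,d):=\max_{1\le l\le i}q_l\bigl(k^{1/(d+1-l)}M_l\bigr)^{i+1-l}.
\]
For $i\ge5$ one has simply
\begin{equation}\label{eq:closed}
V_1(i,d)=\max\bigl\{(d+1)^i,\ (d+2-i)(s_i-1)^2\bigr\};
\end{equation}
see Lemma~\ref{lem:closed}. The optimal form of \eqref{eq:old} is as follows.

\begin{theorem}\label{thm:simplices}
Let $d\in\N$.
\begin{enumerate}[I.]
\item Every $T\in\cT^d$ has a flag such that, for all $i\in\{1,\dots,d\}$ and $m\in\N$,
\begin{align}
\card{mG_i\cap\bL}&\le E_m(i,d),\label{eq:count}\\
\vol_\bL(G_i)&\le\frac1{i!}V_1(i,d).\label{eq:vol}
\end{align}
\item None of these bounds can be lowered. For all $i$ and $m$ there is a simplex in $\cT^d$ all of whose $i$-dimensional faces $F$ satisfy $\card{mF\cap\bL}\ge E_m(i,d)$, and there is one all of whose $i$-dimensional faces satisfy $\vol_\bL(F)\ge V_1(i,d)/i!$.
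\end{enumerate}
\end{theorem}

Thus the true dependence on $d$ is polynomial of degree $i$ rather than $2^i-1$, and the base of the doubly exponential term does not depend on $d$. For instance, when $i=4$ and $d=9$, the bound $10^{15}+4$ on the number of lattice points becomes $2320$. The extremal simplex varies with $i$ and $d$ (Remark~\ref{rem:four}).

A general polytope has no barycentric coordinates. We show that its successive minima satisfy the same tail inequalities, and this leads to our second main result.

\begin{theorem}\label{thm:polytopes}
Let $d,k\in\N$. Put $c_1:=1$ and $c_k:=2$ for $k\ge2$.
\begin{enumerate}[I.]
\item Every $P\in\cP^d_k$ has a flag such that, for all $i\in\{1,\dots,d\}$,
\[
\vol_\bL(G_i)\le c_k^{\,i}\,V_k(i,d),\qquad \card{G_i\cap\bL}\le i+i!\,c_k^{\,i}\,V_k(i,d).
\]
\item For every $i\in\{1,\dots,d\}$ there is a simplex in $\cP^d_k$ such that, for each of its $i$-dimensional faces $F$, both $\vol_\bL(F)$ and $\card{F\cap\bL}$ are at least $V_k(i,d)/(\mathrm e^i\,i!)$.
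\end{enumerate}
\end{theorem}

Theorem~\ref{thm:polytopes} gives the exact order of growth in $d$ and $k$, but not the exact constants. For the volume, the remaining gap is a factor $i!$ when $k=1$ and $(2\mathrm e)^i\,i!$ in general. We have not been able to decide whether Theorem~\ref{thm:simplices}.I holds unchanged for all of $\cP^d_1$.

Theorem~\ref{thm:tool} also controls the faces outside the flag. Let $S^d:=\conv\{o,s_1e_1,\dots,s_{d-1}e_{d-1},2q_de_d\}\in\cT^d$ be the simplex of Zaks, Perles and Wills \cite{ZPW82}. Let $S^d_i$ be its face spanned by $o$ and the last $i$ of the listed vertices.

\begin{corollary}\label{cor:all}
If $d\ge3$ and $F$ is any $i$-dimensional face of $T\in\cT^d$, where $i\ge1$, then $\card{mF\cap\bL}\le\card{mS^d_i\cap\Z^d}$ for all $m\in\N$.
\end{corollary}

The special case $i=d$, $m=1$ is the inequality conjectured by Hensley \cite{Hen83}; see \cite{AKN15,BH16}.

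We turn to earlier work. Bounds on the size of the polytopes in $\cP^d_k$ go back to \cite{Hen83,LZ91,Pik01}. The closest work after \cite{Ave12} is that of Averkov, Kr\"umpelmann and Nill \cite{AKN15}. They found the sharp bound on the volume of the \emph{largest} $i$-dimensional face of $T\in\cT^d$, which is the limit $m\to\infty$ of Corollary~\ref{cor:all}. They also introduced the vectors $\gamma^l$ and studied the minima of products of consecutive barycentric coordinates. Inequality \eqref{eq:vol} is close to that analysis, and the essentially new part of Theorem~\ref{thm:simplices} is \eqref{eq:count}. In both \cite{Ave12} and \cite{AKN15}, lattice points are estimated through the volume by Blichfeldt's theorem, which is not sharp here. The family $\cT^d$ has been classified for $d=3$ \cite{Kas10} and $d=4$ \cite{Ghi26}.

For general polytopes we know of no earlier bounds on flags other than those for $G_d=P$. These are $\vol_\bL(P)\le q_{d+1}^{\,d}$ for $k=1$ \cite{AKN15} and $\vol_\bL(P)\le k\,(d(2d+1)q_{2d+1})^d$ in general \cite{AKN20}. For $d\ge3$, Theorem~\ref{thm:polytopes} and Lemma~\ref{lem:monotone} give $\vol_\bL(P)\le 2c_k^{\,d}\,k\,q_d^2$. The conjectured optimum is $(k+1)q_d^2/d!$. See \cite{BKN22} for reflexive polytopes, \cite{LTTZ26} for dimension three, and \cite{CCJP26} for a recent account of this conjecture.

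\section{Preliminaries}

We write $o$ for the origin, $e_1,\dots,e_d$ for the standard basis of $\R^d$, and $\conv$, $\lin$, $\intr$ for the convex hull, linear hull and interior. Four classical results will be used.

\begin{theorem}[Minkowski's theorem on linear forms]\label{thm:mink1}
If $A$ is a real square matrix with $0<|\det A|<1$, then $\|Ax\|_\infty<1$ for some nonzero integer vector $x$.
\end{theorem}

\begin{theorem}[Minkowski's second theorem]\label{thm:mink2}
Let $G$ be an $i$-dimensional lattice polytope, and let $\mu_1,\dots,\mu_i$ be the successive minima of $G-G$ with respect to $\bL\cap\lin(G-G)$. Then $\vol_\bL(G)\le1/(\mu_1\cdots\mu_i)$.
\end{theorem}

This form follows from the one for symmetric bodies and the Brunn--Minkowski inequality.

\begin{theorem}[Blichfeldt's theorem]\label{thm:blich}
Every $i$-dimensional lattice polytope $G$ satisfies $\card{G\cap\bL}\le i+i!\vol_\bL(G)$.
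\end{theorem}

\begin{theorem}[Majorization; {\cite[3.A.8 and 3.C.2]{MOA11}}]\label{thm:major}
Let $x,y\in(0,\infty)^n$ have nonincreasing coordinates, and suppose that $x_r+\dots+x_n\ge y_r+\dots+y_n$ for all $r$. Then $\Phi(x)\le\Phi(y)$ for every function $\Phi$ on $(0,\infty)^n$ that is convex, symmetric and nonincreasing in each variable.
\end{theorem}

The Sylvester sequence satisfies
\[
q_l=s_1\cdots s_{l-1},\qquad q_{l+1}=q_l(q_l+1),\qquad \frac1{q_r}=\frac1{s_r}+\dots+\frac1{s_{l-1}}+\frac1{q_l}\quad(r\le l).
\]
Hence the coordinates of $\gamma^l$ are nonincreasing, they are integer multiples of $1/M_l$, and
\begin{equation}\label{eq:gammatail}
\gamma^l_r+\dots+\gamma^l_{d+1}=\frac1{q_r}\qquad\text{for }r\le l.
\end{equation}

The function $N_m$ is nonincreasing in each variable. As $m\to\infty$, we have $m^{-i}N_m(w_1,\dots,w_i)\to1/(i!\,w_1\cdots w_i)$. Similarly, $m^{-i}\card{mG\cap\bL}\to\vol_\bL(G)$ for every $i$-dimensional lattice polytope $G$. The unit cubes $z+[0,1)^i$, with $z$ counted by $N_1$, cover the simplex $\{x\ge0:\sum w_jx_j\le1\}$. Therefore
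\begin{equation}\label{eq:cover}
N_1(w_1,\dots,w_i)\ge\frac1{i!\,w_1\cdots w_i}.
\end{equation}

\section{The proofs}

\subsection{A convex majorant for $N_m$ (proof of Theorem~\ref{thm:tool})}

The function $N_m$ is a step function, so convexity arguments do not apply to it directly. We bound it by a quotient of a convex function and a linear function. The bound is exact at each of the vectors $\gamma^l$.

\begin{proof}[Proof of Theorem~\ref{thm:tool}]
Let $b$ be the arithmetic mean of $\beta_c,\dots,\beta_{d+1}$. Then $\beta_c\ge b\ge1/M_c$ by \eqref{eq:tail}. If $b\ge1/M_a$, then $\beta_j\ge1/M_a=\gamma^a_j$ for $a\le j\le c$, and monotonicity of $N_m$ gives the assertion.

Otherwise there is $l\in\{a,\dots,c-1\}$ with $1/M_{l+1}\le b<1/M_l$. Choose $\theta\in[0,1]$ with
\begin{equation}\label{eq:theta}
b=\frac{1-\theta}{M_l}+\frac{\theta}{M_{l+1}},
\end{equation}
and put $\gamma:=(1-\theta)\gamma^l+\theta\gamma^{l+1}$. The coordinates of $\gamma$ are nonincreasing, and $\gamma_j=b$ for $j>l$. We claim that
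\begin{equation}\label{eq:window}
\beta_r+\dots+\beta_{c-1}\ge\gamma_r+\dots+\gamma_{c-1}\qquad\text{for }a\le r\le c-1.
\end{equation}
For $r>l$ this holds term by term. For $r\le l$, \eqref{eq:tail} and \eqref{eq:gammatail} give $\sum_{j\ge r}\beta_j\ge\sum_{j\ge r}\gamma_j$. Subtracting $\sum_{j\ge c}\beta_j=(d+2-c)b=\sum_{j\ge c}\gamma_j$ yields \eqref{eq:window}.

For $w\in(0,\infty)^{c-a}$ and $t>0$ define
\[
\Phi(w,t):=\sum_{z\in\Z^{c-a}_{\ge0}}\max\{0,\ m+t-\langle w,z\rangle\}.
\]
The sum is locally finite. The function $\Phi$ is convex in $(w,t)$, and it is symmetric and nonincreasing in the coordinates of $w$. For fixed $z$, the number of integers $y\ge0$ with $\langle w,z\rangle+ty\le m$ is $\max\{0,\lfloor(m-\langle w,z\rangle)/t\rfloor+1\}$. Hence
\begin{equation}\label{eq:majorant}
t\,N_m(w,t)\le\Phi(w,t),
\end{equation}
with equality whenever $m$ and all coordinates of $w$ are integer multiples of $t$. In particular, equality holds for $(w,t)=(\gamma^j_a,\dots,\gamma^j_c)$ with $j\in\{l,l+1\}$, where $t=1/M_j$.

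Now apply, in this order, $\beta_c\ge b$ together with \eqref{eq:majorant}, then Theorem~\ref{thm:major} together with \eqref{eq:window}, and finally the convexity of $\Phi$:
\begin{align*}
b\,N_m(\beta_a,\dots,\beta_c)
&\le\Phi(\beta_a,\dots,\beta_{c-1},b)\\
&\le\Phi(\gamma_a,\dots,\gamma_{c-1},b)\\
&\le\frac{1-\theta}{M_l}N_m(\gamma^l_a,\dots,\gamma^l_c)+\frac{\theta}{M_{l+1}}N_m(\gamma^{l+1}_a,\dots,\gamma^{l+1}_c).
\end{align*}
By \eqref{eq:theta}, the two coefficients on the right add up to $b$. This proves the theorem.
\end{proof}

Take $a=1$, $c=i$ and let $m\to\infty$. We see that \eqref{eq:tail} for $r=1,\dots,i$ implies
\begin{equation}\label{eq:product}
\frac1{\beta_1\cdots\beta_i}\le V_1(i,d).
\end{equation}

\subsection{Lattice points of faces versus barycentric coordinates}

Integrality of the vertices enters our upper bounds through the next lemma. It is in essence known. It combines the argument of \cite[Theorem~1.1]{Ave12}, which refines ideas from \cite{Hen83,LZ91}, with the analytic approach to unit fractions from \cite{IK95,Sou05} used in \cite{AKN15}. We give the short proof.

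\begin{lemma}\label{lem:dioph}
Let $\beta_1\ge\dots\ge\beta_r>0$ and $1-1/q_{r+1}<\beta_1+\dots+\beta_r<1$. Then there are integers $n_1,\dots,n_r$ with $n:=n_1+\dots+n_r\ge1$ and $(n+1)\beta_j>n_j$ for all $j$.
\end{lemma}

\begin{proof}
Put $D_t:=\sum_{j\le t}(1/s_j-\beta_j)$. Then $D_r<0$; let $t$ be the least index with $D_t<0$. By $\log x\le x-1$ and summation by parts,
\[
\sum_{j\le t}\log\frac1{s_j\beta_j}\le\sum_{j\le t}\frac{1/s_j-\beta_j}{\beta_j}
=\sum_{j<t}D_j\Bigl(\frac1{\beta_j}-\frac1{\beta_{j+1}}\Bigr)+\frac{D_t}{\beta_t}<0.
\]
Consequently $\beta_1\cdots\beta_t>1/q_{t+1}>1-(\beta_1+\dots+\beta_t)>0$.

Consider the linear forms $n_j/\beta_j-n$ for $j\le t$ and $n-(n_1+\dots+n_t)$ in the variables $n_1,\dots,n_t,n$. Their determinant is $(1-\sum_{j\le t}\beta_j)/(\beta_1\cdots\beta_t)\in(0,1)$. By Theorem~\ref{thm:mink1}, all of them have absolute value less than $1$ at some nonzero integer point. At this point $n=n_1+\dots+n_t$. Also $n\ne0$, since otherwise $|n_j|<\beta_j<1$ for all $j\le t$. After a change of sign we have $n\ge1$ and $n_j<(n+1)\beta_j$ for $j\le t$. Put $n_j:=0$ for $j>t$.
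\end{proof}

In Part~II of the next lemma we round barycentric coordinates. Berg and Henk \cite{BH16} did this for simplices whose interior lattice point is the centroid. The corresponding volume bound is \cite[Lemma~5]{Pik01}, and its version for faces is in \cite{Ave12}.

\begin{lemma}\label{lem:simplex}
Let $T\in\cT^d$ have the vertices $p_1,\dots,p_{d+1}$. Let $p=\sum\beta_jp_j$ be its interior lattice point, with barycentric coordinates $\beta_1\ge\dots\ge\beta_{d+1}>0$.
\begin{enumerate}[I.]
\item The tail inequalities \eqref{eq:tail} hold for $r=1,\dots,d$.
\item If $F$ is the face with vertices $p_{j_1},\dots,p_{j_{i+1}}$, then $\card{mF\cap\bL}\le N_m(\beta_{j_1},\dots,\beta_{j_i})$ for all $m\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
I. The case $r=1$ is trivial. If \eqref{eq:tail} fails for some $r\ge2$, then Lemma~\ref{lem:dioph} applies to $\beta_1,\dots,\beta_{r-1}$. The lattice point $(n+1)p-\sum_{j<r}n_jp_j$ has positive barycentric coordinates, and the last of them is $(n+1)\beta_{d+1}\ne\beta_{d+1}$. So it is a second interior lattice point, a contradiction.

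II. Every $x\in mF$ is uniquely of the form $\sum x_jp_j$, where $x_j\ge0$, $\sum x_j=m$, and $x_j=0$ unless $p_j\in F$. The vector
\[
\bigl(\lfloor x_{j_1}/\beta_{j_1}\rfloor,\dots,\lfloor x_{j_i}/\beta_{j_i}\rfloor\bigr)
\]
is among those counted by $N_m(\beta_{j_1},\dots,\beta_{j_i})$. Suppose that $x,y\in mF\cap\bL$ give the same vector. Then $|x_j-y_j|<\beta_j$ for all $j\ne j_{i+1}$. By symmetry we may assume $x_{j_{i+1}}\ge y_{j_{i+1}}$. Now all barycentric coordinates $\beta_j+x_j-y_j$ of the lattice point $p+x-y$ are positive, and so $x=y$.
\end{proof}

The following simplices supply all our lower bounds. Those with one interior lattice point are taken from \cite{AKN15}.

\begin{example}[Simplices all of whose faces are large]\label{ex:model}
Let $1\le l\le d$, put $h:=d+1-l$, and let $n\ge h+1$ be an integer. Put $\alpha_j:=s_j$ for $j<l$ and $\alpha_j:=nq_l$ for $l\le j\le d+1$. Define
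\[
T_{l,n}:=\conv\{\alpha_1e_1,\dots,\alpha_de_d,o\}.
\]
An interior lattice point is a vector $z\in\N^d$ with $\sum_{j\le d}z_j/\alpha_j<1$. We have $\sum_{j<l}1/s_j=1-1/q_l$, and $s_j\le q_l$ for $j<l$. So the condition means that $z_j=1$ for $j<l$ and $z_l+\dots+z_d\le n-1$. Thus $T_{l,n}$ has exactly $\binom{n-1}{h}$ interior lattice points. For $n=h+1$ we get $T_{l,n}\in\cT^d$ and $1/\alpha_j=\gamma^l_j$.

Every $\alpha_j$ divides $nq_l$. Hence, by adding a slack variable, the lattice points of $mT_{l,n}$ correspond to the vectors $z\in\Z^{d+1}_{\ge0}$ with $\sum z_j/\alpha_j=m$. Let $i\ge l$, and let $F$ be the face spanned by the vertices with numbers $j_1<\dots<j_{i+1}$. The lattice points of $mF$ are given by the vectors $z$ supported on these indices. Since $j_{i+1}>l$, we have $\alpha_{j_{i+1}}=nq_l$, so $z_{j_{i+1}}$ can in turn serve as the slack variable. The $\alpha_j$ are nondecreasing, and therefore
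\begin{equation}\label{eq:lowercount}
\card{mF\cap\Z^d}=N_m\Bigl(\frac1{\alpha_{j_1}},\dots,\frac1{\alpha_{j_i}}\Bigr)\ge N_m\Bigl(\frac1{\alpha_1},\dots,\frac1{\alpha_i}\Bigr).
\end{equation}
Letting $m\to\infty$, or putting $m=1$ and using \eqref{eq:cover}, we obtain
\begin{equation}\label{eq:lowervol}
\min\bigl\{\vol_{\Z^d}(F),\,\card{F\cap\Z^d}\bigr\}\ge\frac{q_l\,(nq_l)^{i+1-l}}{i!}.
\end{equation}
\end{example}

\subsection{Tail inequalities for successive minima}

We first show that a lattice polytope with interior lattice points has one that is not too far from any prescribed point. The device of choosing an extremal interior lattice point goes back to Pikhurko \cite{Pik01}.

\begin{lemma}\label{lem:depth}
Let $Q$ be a full-dimensional lattice polytope in a space of dimension $r\ge0$, and suppose that $Q$ has an interior lattice point. If $x\in Q$ and $0\le\tau<1/q_{r+1}$, then $\tau x+(1-\tau)\intr Q$ contains a lattice point.
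\end{lemma}

\begin{proof}
If $x$ is an interior lattice point, then $x$ itself will do. This covers $r=0$. Otherwise, every interior lattice point $y$ can be written as $y=\varepsilon x+(1-\varepsilon)y'$, where $y'$ is the point at which the ray from $x$ through $y$ leaves $Q$. Here $\varepsilon\in(0,1)$ is the largest number with $y\in\varepsilon x+(1-\varepsilon)Q$. Choose $y$ so that $\varepsilon$ is maximal. Applying Carath\'eodory's theorem in a facet containing $y'$, we get
\[
y=\varepsilon x+\beta_1v_1+\dots+\beta_tv_t,\qquad \beta_1\ge\dots\ge\beta_t>0,\qquad \beta_1+\dots+\beta_t=1-\varepsilon,
\]
where $t\le r$ and $v_1,\dots,v_t$ are vertices of $Q$.

Suppose that $\varepsilon<1/q_{r+1}$. Then $\varepsilon<1/q_{t+1}$, and Lemma~\ref{lem:dioph} provides the lattice point
\[
\tilde y:=(n+1)y-\sum_jn_jv_j=(n+1)\varepsilon x+\sum_j\bigl((n+1)\beta_j-n_j\bigr)v_j.
\]
This is a convex combination of $x,v_1,\dots,v_t$ with positive coefficients. So $\tilde y\in\delta y+(1-\delta)Q$ for small $\delta>0$, and hence $\tilde y\in\intr Q$. The coefficient $(n+1)\varepsilon$ of $x$ contradicts the choice of $y$.

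Thus $\varepsilon>\tau$. It follows that $(y-\tau x)/(1-\tau)$ lies on the half-open segment $[y,y')\subseteq\intr Q$.
\end{proof}

Fix $P\in\cP^d_k$, and let $\|\cdot\|$ be the norm with unit ball $P-P$. For $j=d,d-1,\dots,1$, let $u_j$ be a shortest vector of $\bL$ outside
\[
U_j:=\lin\{u_{j+1},\dots,u_d\},
\]
and put $\lambda_j:=\|u_j\|$. Here $U_d=\{o\}$, and we set $U_0:=\bV$. Then $\lambda_1\ge\dots\ge\lambda_d$ are the successive minima of $P-P$, listed in \emph{decreasing} order.

The next proof follows the usual projection argument for covering radii; see \cite{KL88}. Its case $l=d$ is akin to the bound on the lattice diameter in \cite{AKN15}.

\begin{lemma}\label{lem:box}
Let $1\le l\le d$ and $n_l,\dots,n_d\in\N$. If $n_l\lambda_l+\dots+n_d\lambda_d<1/q_l$, then $n_l\cdots n_d\le k$.
\end{lemma}

\begin{proof}
Put $\tau:=\sum_{j\ge l}n_j\lambda_j$. Each $\lambda_jP$ contains a translate of $[o,u_j]$. Hence $\tau P=\sum_{j\ge l}n_j\lambda_jP$ contains a translate $y+\Pi$ of the parallelotope
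\[
\Pi:=[o,n_lu_l]+\dots+[o,n_du_d].
\]
Let $\pi:\bV\to\bV/U_{l-1}$ be the quotient map. Then $\pi(P)$ is an $(l-1)$-dimensional lattice polytope with respect to the lattice $\pi(\bL)$. Its interior is $\pi(\intr P)$, and so it contains a lattice point. Apply Lemma~\ref{lem:depth} to $\pi(P)$ and the point $\pi(y/\tau)$. We find $x\in\intr P$ such that $w:=y+(1-\tau)x$ satisfies $\pi(w)\in\pi(\bL)$.

The affine space $w+U_{l-1}$ meets $\bL$, and therefore $\bL\cap(w+U_{l-1})$ contains a translate of $\Z u_l+\dots+\Z u_d$. So $w+\Pi$ contains at least $n_l\cdots n_d$ lattice points. Finally, $w+\Pi\subseteq\tau P+(1-\tau)\intr P=\intr P$.
\end{proof}

\begin{lemma}\label{lem:minima}
For every $i\in\{1,\dots,d\}$ one has $1/(\lambda_1\cdots\lambda_i)\le c_k^{\,i}\,V_k(i,d)$.
\end{lemma}

\begin{proof}
Let $k=1$. Apply Lemma~\ref{lem:box} with $n_d=2$ and all other $n_j=1$. It shows that $(\lambda_1,\dots,\lambda_d,\lambda_d)$ satisfies \eqref{eq:tail} for $r=1,\dots,d$. The assertion is then \eqref{eq:product}.

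Let $k\ge2$. If $\lambda_r+\dots+\lambda_d\ge1/(2q_r)$ for all $r\le i$, then \eqref{eq:product} applies to $2(\lambda_1,\dots,\lambda_d,\lambda_d)$. It gives the bound $2^iV_1(i,d)\le2^iV_k(i,d)$.

Otherwise, let $l\le i$ be the least index with $\lambda_l+\dots+\lambda_d<1/(2q_l)$. For $r<l$ we have
\[
\lambda_r+\dots+\lambda_{l-1}>\frac1{2q_r}-\frac1{2q_l}=\frac1{2s_r}+\dots+\frac1{2s_{l-1}}.
\]
Theorem~\ref{thm:major}, with $\Phi(x)=-\sum\log x_j$, now yields
\begin{equation}\label{eq:head}
\frac1{\lambda_1\cdots\lambda_{l-1}}\le2^{l-1}q_l.
\end{equation}
Put $h:=d+1-l$ and $n_j:=\lceil1/(2hq_l\lambda_j)\rceil$ for $j\ge l$. Then
\[
\sum_{j\ge l}n_j\lambda_j\le\frac1{2q_l}+\sum_{j\ge l}\lambda_j<\frac1{q_l}.
\]
By Lemma~\ref{lem:box}, $1/(\lambda_l\cdots\lambda_d)\le k(2hq_l)^h\le k(2M_l)^h$. The numbers $1/\lambda_j$ are nondecreasing, so the geometric mean of $1/\lambda_l,\dots,1/\lambda_i$ is at most that of $1/\lambda_l,\dots,1/\lambda_d$. Hence
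\[
\frac1{\lambda_l\cdots\lambda_i}\le\bigl(2k^{1/h}M_l\bigr)^{i+1-l}.
\]
Multiplying by \eqref{eq:head} completes the proof.
\end{proof}

\subsection{Face volumes versus successive minima}

We keep the notation $P$, $U_j$, $\lambda_j$. The flag is chosen transversal to the directions in which $P$ is long.

\begin{lemma}\label{lem:flag}
The polytope $P$ has a flag with $\vol_\bL(G_i)\le1/(\lambda_1\cdots\lambda_i)$ for all $i$.
\end{lemma}

\begin{proof}
We construct $G_d,\dots,G_1$ so that $L_i:=\lin(G_i-G_i)$ satisfies $L_i\oplus U_i=\bV$. Start with $G_d:=P$. Suppose that $G_i$ has been found and $i\ge2$. Then $L_i\cap U_{i-1}$ is a line. Since $G_i$ is bounded, it has a facet that is not parallel to this line. We take that facet as $G_{i-1}$.

Let $\mu_1\ge\dots\ge\mu_i$ be the successive minima of $G_i-G_i$ with respect to $\bL\cap L_i$. For $j\le i$, the set $\mu_j(G_i-G_i)\subseteq\mu_j(P-P)$ contains $i+1-j$ linearly independent vectors of $\bL\cap L_i$. From $L_i+U_j=\bV$ we get $\dim(L_i\cap U_j)=i-j$. So one of these vectors lies outside $U_j$, and hence $\mu_j\ge\lambda_j$. It remains to apply Theorem~\ref{thm:mink2}.
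\end{proof}

\subsection{Locating the maxima}

This subsection is needed only for \eqref{eq:closed}, for Corollary~\ref{cor:all} and for the comparisons made in the introduction.

\begin{lemma}\label{lem:closed}
Equality \eqref{eq:closed} holds for $5\le i\le d$.
\end{lemma}

\begin{proof}
We have $V_1(i,d)=\max_lv_l$ with $v_l:=q_l^{\,i+2-l}(d+2-l)^{i+1-l}$, and the two numbers in \eqref{eq:closed} are $v_1$ and $v_i$. Let $1<l<i$ and $\theta:=(l-1)/(i-1)$. We show that $v_l\le v_1^{1-\theta}v_i^\theta$. The function $x\mapsto x\log(d+1-i+x)$ is convex for $x>0$, which gives
\[
(d+2-l)^{i+1-l}\le(d+1)^{i(1-\theta)}(d+2-i)^\theta.
\]
It remains to check $q_l^{\,t+2}\le q_i^{2\theta}$, where $t:=i-l$. For $(i,l)=(5,2)$ this reads $32\le\sqrt{1806}$. In the other cases we use $q_i\ge q_l^{2^t}$, so that it suffices to have $(t+2)/\theta\le2^{t+1}$. The number $1/\theta=(i-1)/(i-1-t)$ is at most $4/3$, $2$, $5/2$ for $t=1,2,3$, respectively. For $t\ge4$ it is at most $t+1$. In each case the required inequality follows.
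\end{proof}

\begin{lemma}\label{lem:monotone}
Let $d\ge3$, $1\le a\le l\le d-1$ and $m\in\N$. Then
\[
N_m(\gamma^l_a,\dots,\gamma^l_d)\le N_m(\gamma^{l+1}_a,\dots,\gamma^{l+1}_d).
\]
In particular, $V_k(d,d)=kV_1(d,d)=2kq_d^2$.
\end{lemma}

\begin{proof}
Put $q:=q_l$ and $h:=d+1-l\ge2$. On both sides, fix the variables $z_a,\dots,z_{l-1}$ so that $m-\sum_{a\le j<l}z_j/s_j\ge0$. This number equals $r/q$ for an integer $r\ge0$. Let $g(v):=\binom{v+h-1}{h-1}$ for integers $v\ge0$, and $g(v):=0$ for $v<0$. The function $g$ is convex on $\Z$. On the left, the number of choices for $z_l,\dots,z_d$ is
\[
A(r):=\sum_{v=0}^{(h+1)r}g(v)=\binom{(h+1)r+h}{h}.
\]
On the right we have $\gamma^{l+1}_l=1/(q+1)$ and $M_{l+1}=hq(q+1)$. Writing $z_l=r-t$, we find that the number of choices is
\[
B_q(r):=\sum_{t=-r}^{r}g\bigl(h(r+qt)\bigr).
\]
Pairing $t$ with $-t$ and using convexity, we see that $B_q(r)$ is nondecreasing in $q$. We must show $B_q(r)\ge A(r)$.

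If $h=2$, then $q=q_{d-1}\ge2$ and $g(v)=\max\{0,v+1\}$. Grouping the terms of $A(r)$ in pairs from the top gives $A(r)=\sum_{z=0}^{\lfloor3r/2\rfloor}(6r+1-4z)=B_2(r)$.

If $h=3$, then $B_1(r)=(2r+1)(6r^2+6r+1)\ge\frac13(2r+1)(16r^2+16r+3)=A(r)$.

Let $h\ge4$. We have $A(0)=B_1(0)=1$. For $r\ge1$, convexity gives
\begin{align*}
A(r)-A(r-1)&\le\tfrac{h+1}2\bigl(g((h+1)r)+g((h+1)r-h)\bigr),\\
\intertext{whereas}
B_1(r)-B_1(r-1)&=g(2hr)+g(2hr-h).
\end{align*}
For $y\in\{0,h\}$,
\[
\frac{g(2hr-y)}{g((h+1)r-y)}=\prod_{j=1}^{h-1}\Bigl(1+\frac{(h-1)r}{(h+1)r-y+j}\Bigr)\ge\Bigl(1+\frac{h-1}{2h}\Bigr)^{h-1}\ge\Bigl(\frac{11}8\Bigr)^{h-1}\ge\frac{h+1}2.
\]
So $B_1(r)\ge A(r)$ by induction on $r$.

The last assertion follows by taking $a=1$ and letting $m\to\infty$.
\end{proof}

\begin{remark}[Intermediate values of $l$ are needed]\label{rem:four}
For $l=1,2,3,4$, the four numbers whose maximum is $E_1(4,d)$ are
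\[
\binom{d+5}4,\qquad\binom{2d+3}3+\binom{d+3}3+1,\qquad33d^2-42d+16,\qquad328d-632.
\]
For $d=9,10,17,25$ the maximum is $2320$, $2896$, $8911$, $27405$. It is attained only at $l=4,3,2,1$, respectively.
\end{remark}

\subsection{The conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:simplices}]
I. In the notation of Lemma~\ref{lem:simplex}, put $G_i:=\conv\{p_1,\dots,p_{i+1}\}$. That lemma and Theorem~\ref{thm:tool} give
\[
\card{mG_i\cap\bL}\le N_m(\beta_1,\dots,\beta_i)\le E_m(i,d).
\]
Dividing by $m^i$ and letting $m\to\infty$ yields \eqref{eq:vol}.

II. Let $l\le i$ attain the maximum in $E_m(i,d)$, respectively in $V_1(i,d)$. By \eqref{eq:lowercount}, respectively \eqref{eq:lowervol}, the simplex $T_{l,d+2-l}\in\cT^d$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytopes}]
I. The volume bound follows from Lemmas~\ref{lem:flag} and~\ref{lem:minima}. The bound on the number of lattice points then follows from Theorem~\ref{thm:blich}.

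II. Let $l\le i$ attain the maximum in $V_k(i,d)$, and put $h:=d+1-l$. Let $n$ be the largest integer with $\binom{n-1}h\le k$. Then $n\ge h+1$ and $T_{l,n}\in\cP^d_k$. We have $k<\binom nh\le n^h/h!$ and $h!\ge((h+1)/\mathrm e)^h$. Therefore $nq_l\ge k^{1/h}M_l/\mathrm e$, and \eqref{eq:lowervol} gives the assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
In the notation of Lemma~\ref{lem:simplex}, let $F$ have the vertices $p_{j_1},\dots,p_{j_{i+1}}$ with $j_1<\dots<j_{i+1}$. Then $j_t\le d-i+t$, and so $\beta_{j_t}\ge\beta_{d-i+t}$. Put $a:=d+1-i$. Lemma~\ref{lem:simplex}, Theorem~\ref{thm:tool} and Lemma~\ref{lem:monotone} give
\[
\card{mF\cap\bL}\le N_m(\beta_a,\dots,\beta_d)\le N_m(\gamma^d_a,\dots,\gamma^d_d)=\card{mS^d_i\cap\Z^d}.\qedhere
\]
\end{proof}

\end{document}
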